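\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\E}{\mathbb{E}}
\newcommand{\na}{\|\alpha\|}
\begin{document}
\title{Temperature thresholds for the entanglement attainable from thermal
spins with chemical shifts under arbitrary unitary transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ota, Mikami, Yoshida, and Ohba [quant-ph/0612158] determined when two
particular circuits turn the thermal state of $N$ nuclear spins with
polarizations $\alpha_i$ into a state with negative partial transposition
(NPT). Their circuits, like the later protocols of Huber {\it et al.}, work
only below a temperature linear in $N$. Here we optimize over all unitary
transformations. For every bipartition and arbitrary chemical shifts, we find
the critical temperature up to an absolute factor, which tends to one as the
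difference between the sizes of the parties grows. This temperature is
exponential in the size of the smaller party. For equal parties and no dominant
spin, the asymptotically exact boundary is $\sum_i\alpha_i^2=2^{-N}$. We also
show that full distillability sets in asymptotically at
$\sum_i\alpha_i=\frac12\ln3$, locate the boundary of full separability within a
factor $O(\sqrt N)$, and improve both known bounds for genuine multipartite
entanglement, reducing a logarithmic gap to a constant. At the polarization
$4\times10^{-5}$, the least number of spins that can be entangled across a
bipartition is exactly $25$, whereas the earlier protocols need more than
$13\,000$.
\end{abstract}
\maketitle

\section{Introduction}
A unitary transformation can create entanglement, but it cannot change a
spectrum. A state close enough to the maximally mixed one therefore stays
separable, whatever gates are applied to it. This restriction is central to
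quantum computing with liquid--state nuclear magnetic resonance (NMR), where
the spins are only weakly polarized~\cite{BCJLPS}.

Yu, Brown, and Chuang~\cite{YBC} asked for which numbers of qubits $N$ and
polarizations $\alpha$ some unitary transformation entangles the thermal state.
They analyzed two circuits, controlled--NOT--Hadamard (CH) and CH--fanout, and
found that about $22\,000$ protons suffice at room temperature. Ota, Mikami,
Yoshida, and Ohba~\cite{OMYO} included the chemical shift, which gives each
qubit its own polarization, and derived the exact conditions for negative
partial transposition (NPT) after these two circuits. For the better circuit
the condition requires $N\bar\alpha>\ln(1+\sqrt2)\approx0.88$, where
$\bar\alpha$ is the mean polarization. For equal polarizations, their condition
for full distillability requires $N\alpha\gtrsim\frac12\ln N$.

Three other lines of work bear on this problem. First, Huber
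{\it et al.}~\cite{Huber} gave better protocols for equal polarizations. They
obtained entanglement in one bipartition at $N\alpha\approx\frac12\ln3$, in all
bipartitions at $N\alpha\approx0.88$, and genuine multipartite entanglement
(GME) at $N\alpha\approx\ln N$. By a theorem of Johnston~\cite{Johnston}, the
first value is optimal when one party is a single qubit, so it is also
necessary for the other two tasks. They left larger parties open, with an
exponential gap between the bounds.

Secondly, there are spectral conditions that guarantee separability. These
include the balls of Gurvits and Barnum~\cite{GB02,GB05} and
Hildebrand~\cite{HilBall}, and the recent result of Kondra
{\it et al.}~\cite{Kondra} that a state is separable if
$\lambda_{\max}/\lambda_{\min}\le(d+1)/(d-1)$, with $d$ the smaller local
dimension. Kondra {\it et al.} applied their condition to thermal states and
showed it to be tight when maximally mixed ancillas are free. Tran~\cite{Tran}
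has refined it.

Finally, Hildebrand~\cite{HilPPT} characterized the spectra that allow only a
positive partial transposition (PPT) by a rapidly growing family of matrix
inequalities. Whether these spectra allow only separable states remains
open~\cite{RDJ}.

In this paper we bound the entanglement attainable from the thermal state from
both sides, over all unitary transformations and with arbitrary chemical
shifts. The main results are Eqs.~(\ref{eq:main}) and (\ref{eq:even}), which
close the exponential gap for every bipartition. Table~\ref{tab} lists them
together with the multipartite results, and marks the bounds that were already
known.

Section~\ref{sec:model} fixes the model. Section~\ref{sec:bip} treats a given
bipartition, Sec.~\ref{sec:full} full separability and full distillability, and
Sec.~\ref{sec:gme} GME. In Sec.~\ref{sec:bd} we discuss the chemical shift and
evaluate the boundaries for protons. Section~\ref{sec:sum} is a summary, and
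the Appendix contains a moment calculation.

\begin{table}[b]
\caption{Conditions under which a property is attained by no unitary
transformation, or by some. The notation is that of Eqs.~(\ref{eq:norms}),
(\ref{eq:cut}), and (\ref{eq:M}). Entries with a citation follow from the cited
work.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
property & unattainable if & attainable if\\ \hline
entangled, $w$ against $N-w$ qubits &
$M_w(1+4/L_w)\le\theta$ & $M_w(1-5/\sqrt{L_w})>\theta$\\
the same, $N=2w\to\infty$, no dominant spin &
$\na\le2^{-N/2}$~\cite{GB02} & $\na\ge(1+o(1))\,2^{-N/2}$\\
not fully separable ($N\ge11$) &
$\na\le\sqrt3\;3^{-N/2}$~\cite{HilBall} & $\na\ge7\sqrt N\,3^{-N/2}$\\
fully distillable &
$N\bar\alpha\le\frac12\ln3$~\cite{Johnston} &
$(N-2\lceil\log_23N\rceil)\bar\alpha>\frac12\ln3$\\
GME (large $N$) & $\sqrt N\na\le3/4$ & $N\bar\alpha\ge4.54$\\
\end{tabular}
\end{ruledtabular}
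\end{table}

\section{Model}
\label{sec:model}
\subsection{Hamiltonian}
We use the model of Ref.~\cite{OMYO} with $N\ge3$ qubits:
\begin{equation}
\mathcal H=\sum_{i=1}^N\frac{h\nu_i}{2}Z_i,\qquad
\rho_{\rm th}=\frac{e^{-\beta\mathcal H}}{\mathcal Z},\qquad
\alpha_i=\frac{\beta h\nu_i}{2},\qquad \beta=\frac1{k_BT}.
\end{equation}
The frequencies $\nu_i$ are arbitrary and nonzero. A bit flip changes the sign
of $\alpha_i$, so we take all $\alpha_i>0$. We write
\begin{equation}
D=2^N,\qquad N\bar\alpha=\sum_i\alpha_i,\qquad
\na=\Big(\sum_i\alpha_i^2\Big)^{1/2}.
\label{eq:norms}
\end{equation}
For operators, $\|\cdot\|$, $\|\cdot\|_2$, and $\|\cdot\|_1$ are the operator,
Hilbert--Schmidt, and trace norms. The Pauli matrices are
$\sigma_1,\sigma_2,\sigma_3$.

\subsection{Unitary transformed thermal states}
We study $\rho_U=U\rho_{\rm th}U^\dagger$ for any unitary $U$ on the $N$
qubits. No ancilla is allowed. The eigenvalues of $\rho_U$ are
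$e^{s_j}/\mathcal Z$, where $s_1\ge\dots\ge s_D$ are the sums
$\sum_i\pm\alpha_i$; in particular $s_{D+1-j}=-s_j$. Choosing $U$ amounts to
assigning these eigenvalues to the vectors of an orthonormal basis.

Let $s=\sum_i\pm\alpha_i$ with independent uniform signs. The upper half of the
spectrum has total weight $(1+q)/2$, where $q=\E\sinh|s|/\E\cosh s$. We have
$\cosh s\le1+\sinh|s|$, and the sharp Khintchine inequality~\cite{Szarek}
states that $\E|s|\ge\na/\sqrt2$. Hence
\begin{equation}
q\ge\frac{\E|s|}{1+\E|s|}\ge\frac{\na}{\sqrt2+\na}.
\label{eq:q}
\end{equation}

\section{Entanglement of unitary transformed thermal states with chemical shift}
\label{sec:bip}
\subsection{Specification of a bipartition}
Since $U$ may permute the qubits, only the sizes of the parties matter. Let
party B hold $w$ qubits, $1\le w\le N/2$, and party A the rest. We put
\begin{equation}
d=2^w,\qquad\theta=\artanh\frac1d,\qquad L_w=(N-2w+1)\ln2,
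\label{eq:cut}
\end{equation}
so that $De^{-L_w}=d^2/2$. For fixed frequencies, let $T_{\rm ent}$ and
$T_{\rm NPT}$ be the suprema of the temperatures at which some $\rho_U$ is,
respectively, entangled and NPT across this bipartition. The PPT
criterion~\cite{Peres,HHH} gives $T_{\rm NPT}\le T_{\rm ent}$.

\subsection{Two spectral criteria}
We need one criterion for separability and one for NPT. They will match because
each involves only $d^2$ extreme eigenvalues.

Let $\Delta=\sum_{a,b=1}^d\Delta_{ab}\otimes|a\rangle\langle b|$ be Hermitian,
and let $\|\Delta\|_{[d^2]}$ be the square root of the sum of its $d^2$ largest
squared eigenvalues. Put $t_{ab}=\|\Delta_{ab}\|$ and choose unit vectors with
$\langle u_{ab}|\Delta_{ab}|v_{ab}\rangle=t_{ab}$. The operator
\[
Y=\sum_{a,b}t_{ab}\,|v_{ab}\rangle\langle u_{ab}|\otimes|b\rangle\langle a|
\]
has rank at most $d^2$, and $\tr Y\Delta=\|Y\|_2^2=\sum t_{ab}^2$. Von
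Neumann's trace inequality and the Cauchy--Schwarz inequality give
$\tr Y\Delta\le\|Y\|_2\|\Delta\|_{[d^2]}$. Therefore
$(\sum t_{ab}^2)^{1/2}\le\|\Delta\|_{[d^2]}$.

The rest of the argument is that of Gurvits and Barnum~\cite{GB02}. A positive
unital map $\Phi$ on party A does not increase the operator norm, by the
Russo--Dye theorem. Hence
$\|(\Phi\otimes{\rm id})(\Delta)\|\le(\sum t_{ab}^2)^{1/2}$. If this bound is
at most one, then $(\Phi\otimes{\rm id})(I+\Delta)\ge0$ for all such $\Phi$,
which is equivalent to separability~\cite{HHH,GB02}. We have shown that
\begin{equation}
\|\Delta\|_{[d^2]}\le1\ \Rightarrow\ I+\Delta\text{ is separable}.
\label{eq:sepcrit}
\end{equation}
This contains both the ball $\|\Delta\|_2\le1$ of Ref.~\cite{GB02} and the
condition $\|\Delta\|\le1/d$, which is the ratio test of Ref.~\cite{Kondra}.

Next, take $d$ orthonormal vectors $|a\rangle$ in each party and
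$|\psi\rangle=\sum_ax_a|aa\rangle$ with $x_a\ge0$. The operator
$W_x=(|\psi\rangle\langle\psi|)^{\rm T_B}$ has the eigenvalues $x_a^2$ and
$\pm x_ax_b$ ($a<b$), and its other $D-d^2$ eigenvalues vanish. A state with
$\tr W_x\rho<0$ is NPT. When all $x_a=1$, the eigenvalues $\pm1$ have
multiplicities $n_\pm=d(d\pm1)/2$. We assign the $n_-$ largest eigenvalues of
$\rho_{\rm th}$ to the negative eigenspace and the $n_+$ smallest to the
positive one. This gives a special case of Hildebrand's
criterion~\cite{HilPPT}:
\begin{equation}
\sum_{j\le n_-}e^{s_j}>\sum_{j\le n_+}e^{-s_j}
\ \Rightarrow\ \text{some $\rho_U$ is NPT}.
\label{eq:nptcrit}
\end{equation}

\subsection{Extreme eigenvalues of the thermal state}
We now estimate $s_j$, uniformly in the chemical shifts, by exponential
tilting. Let $\Lambda(\lambda)=\ln\E e^{\lambda s}=\sum_i\ln\cosh\lambda\alpha_i$.
For $0<L<N\ln2$ define
\begin{equation}
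M(L)=\min_{\lambda>0}\frac{L+\Lambda(\lambda)}{\lambda},\qquad M_w=M(L_w).
\label{eq:M}
\end{equation}
The function $\lambda\Lambda'-\Lambda$ increases from $0$ to $N\ln2$. The
minimum is attained where it equals $L$, and there
$M(L)=\Lambda'(\lambda)=\sum_i\alpha_i\tanh\lambda\alpha_i$. Thus $-k_BTM(L)$
is the mean energy of the spins in the equilibrium state of entropy $N\ln2-L$,
and it does not depend on $T$. The definition also shows that $M(L)/L$ is
nonincreasing, and that the minimizer obeys $1/\lambda\le M(L)/L$.

Let $S_{\rm b}(p)=-p\ln p-(1-p)\ln(1-p)$, and define $p<1/2$ by
$L=N[\ln2-S_{\rm b}(p)]$. The inequalities $\ln\cosh x\le x^2/2$ and
$\ln(2\cosh x)\ge(1-2p)x+S_{\rm b}(p)$ give
\begin{equation}
(1-2p)N\bar\alpha\le M(L)\le\min\{N\bar\alpha,\sqrt{2L}\,\na\}.
\label{eq:Mbounds}
\end{equation}
The left inequality is an equality for equal polarizations, as one sees by
taking $\tanh\lambda\alpha=1-2p$.

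At the minimizer, Markov's inequality gives
$j/D\le e^{\Lambda-\lambda s_j}=e^{-L-\lambda[s_j-M(L)]}$. Hence
\begin{equation}
s_j\le M(L)+\frac{M(L)}{L}\,y_j,\qquad y_j=\max\{0,\ln(De^{-L}/j)\}.
\label{eq:upper}
\end{equation}

For a lower bound, suppose $L>25$, set $\sqrt{L'}=\sqrt L-5/4$, and let
$\lambda$ be the minimizer for $L'$. Reweight the signs with the density
$e^{\lambda s-\Lambda}=e^{L'+z}$, where $z=\lambda[s-M(L')]$. The signs stay
independent. In the new distribution $z$ has mean zero and variance
\[
\sum_i\frac{(\lambda\alpha_i)^2}{\cosh^2\lambda\alpha_i}
\le2\sum_i\int_0^{\lambda\alpha_i}\frac{x\,dx}{\cosh^2x}
=2(\lambda\Lambda'-\Lambda)=2L'.
\]
By Chebyshev's inequality, the event $|z|\le\frac52\sqrt{L'}$ has new
probability at least $17/25$. On this event the density is at most
$e^{L-25/16}$. Its original probability is therefore at least
$\frac{17}{25}e^{25/16}e^{-L}>2e^{-L}$. On the same event,
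\[
s\ge\frac{M(L')}{L'}\Big(L'-\frac52\sqrt{L'}\Big)
\ge\frac{M(L)}{L}\big(L-5\sqrt L\big).
\]
Consequently,
\begin{equation}
s_j\ge M(L)\big(1-5/\sqrt L\big)\qquad(L>25,\ j\le2De^{-L}).
\label{eq:lower}
\end{equation}

\subsection{Conditions for separability and nonseparability}
We begin with separability. Suppose $M_w(1+4/L_w)\le\theta$, and put
$\epsilon=M_w/L_w$. Then $\theta-M_w\ge4\epsilon$, and $\epsilon<0.14$ because
$\theta\le\frac12\ln3$. Let $\Delta=\mathcal Z\rho_U/\cosh M_w-I$. If
$t\ge M_w$ and $|x|\le t$, then $|e^x-\cosh M_w|\le e^t-\cosh M_w$. By
Eq.~(\ref{eq:upper}), the two eigenvalues of $\Delta$ that belong to $\pm s_j$
($j\le D/2$) thus have modulus at most $g(y_j)$, where
\[
g(y)=\tanh M_w+(1+\tanh M_w)(e^{\epsilon y}-1).
\]
Since $g$ is increasing and $De^{-L_w}=d^2/2$,
\[
\|\Delta\|_{[d^2]}^2\le2\sum_{j\le d^2/2}g(y_j)^2
\le d^2\int_0^\infty g(y)^2e^{-y}dy.
\]
Moreover,
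$\int_0^\infty(e^{\epsilon y}-1)^2e^{-y}dy
=2\epsilon^2/[(1-\epsilon)(1-2\epsilon)]\le4\epsilon^2$.
Minkowski's inequality, $\tanh M_w\le1/d$, and $d\ge2$ now give
\[
\frac{\|\Delta\|_{[d^2]}}{d}\le\tanh M_w+2\Big(1+\frac1d\Big)\epsilon
\le\tanh M_w+\Big(1-\frac1{d^2}\Big)(\theta-M_w)\le\tanh\theta=\frac1d.
\]
The last inequality holds because the slope of $\tanh$ on $[0,\theta]$ is at
least $1-d^{-2}$. Thus Eq.~(\ref{eq:sepcrit}) applies.

We also record what the ball of Ref.~\cite{GB02} gives. If $\na^2\le1/D$, then
$D\tr\rho_U^2=\prod_i(1+\tanh^2\alpha_i)\le e^{1/D}\le D/(D-1)$. The operator
$\Delta=\rho_U/\tr\rho_U^2-I$ then satisfies
$\|\Delta\|_2^2=D-1/\tr\rho_U^2\le1$. Altogether,
\begin{equation}
M_w(1+4/L_w)\le\theta\ \text{ or }\ \na\le2^{-N/2}
\ \Rightarrow\ \text{every $\rho_U$ is separable}.
\label{eq:sep}
\end{equation}

We turn to nonseparability. If $M_w(1-5/\sqrt{L_w})>\theta$, then $L_w>25$, and
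Eq.~(\ref{eq:lower}) gives $s_j>\theta$ for all $j\le d^2$. Since
$e^{2\theta}=n_+/n_-$, the inequality in Eq.~(\ref{eq:nptcrit}) holds.

To cover small $L_w$, suppose instead that $\na>2\sqrt2/d$. Then $q>2/(d+2)$ by
Eq.~(\ref{eq:q}). The $n_-$ largest eigenvalues have mean at least $(1+q)/D$.
If $2w<N$, the $n_+$ smallest have mean at most $(1-q)/D$, so
Eq.~(\ref{eq:nptcrit}) applies when $q>1/d$. If $2w=N$, it applies when the
$n_-$ largest eigenvalues have total weight above $1/2$, and $q>1/(d-1)$
suffices for this. Both requirements follow from $q>2/(d+2)$, since $d\ge4$ in
the second case. Hence
\begin{equation}
M_w(1-5/\sqrt{L_w})>\theta\ \text{ or }\ \na>2\sqrt2/d
\ \Rightarrow\ \text{some $\rho_U$ is NPT}.
\label{eq:npt}
\end{equation}
By Eq.~(\ref{eq:Mbounds}), the second condition holds whenever
$M_w>4\sqrt{L_w}\,\theta$.

We can now state the main result in terms of temperature. Let $E_w=k_BTM_w$ be
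the magnitude of the equilibrium energy of the spins at an entropy of $2w-1$
bits. For every $N\ge3$, every bipartition, and all frequencies,
Eqs.~(\ref{eq:sep}) and (\ref{eq:npt}) give
\begin{equation}
\boxed{\ \max\Big\{1-\frac5{\sqrt{L_w}},\frac1{4\sqrt{L_w}}\Big\}
\le\frac{T_{\rm NPT}}{T_w}\le\frac{T_{\rm ent}}{T_w}\le1+\frac4{L_w},
\qquad k_BT_w=\frac{E_w}{\artanh2^{-w}}.\ }
\label{eq:main}
\end{equation}
Both critical temperatures are thus within an absolute factor of $T_w$. Their
ratios to $T_w$ tend to one as $N-2w\to\infty$, uniformly in $w$ and in the
chemical shifts.

\subsection{Parties of equal size}
For $N=2w$, Eq.~(\ref{eq:main}) leaves a constant factor undetermined. We
remove it by choosing $W_x$ to have the same spectral shape as the thermal
state. Let $N=2w\to\infty$, and assume that no spin dominates, in the sense
that $\max_i\alpha_i/\na\to0$. Fix $\gamma>1$ and choose the temperature so
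that $\na=\gamma/d$.

By Lindeberg's theorem, $s/\na$ converges in distribution to a standard normal
variable $G$. The eigenvalues of $(D\rho_U-I)/\na$ are distributed as
$(e^s/\prod_i\cosh\alpha_i-1)/\na$. As $\na\to0$, this also converges to $G$.
Its second moment, $[\prod_i(1+\tanh^2\alpha_i)-1]/\na^2$, tends to one.

The law of $\ln|G|$ is infinitely divisible~\cite{Pinelis}. Hence $|G|$ has the
law of a product $XX'$ of two independent, identically distributed positive
variables, and $(\E X^2)^2=\E G^2=1$. By the strong law of large numbers, there
is a sequence $x_1,x_2,\dots$ whose empirical distribution converges to the law
of $X$ and for which $d^{-1}\sum_{a\le d}x_a^2\to1$. We use its first $d$ terms
in $W_x$. The $d$ eigenvalues $x_a^2$ are a vanishing fraction of the $D=d^2$
eigenvalues, and the others are $\pm x_ax_b$. The spectral distribution of
$W_x$ therefore converges to the law of $G$. Its second moment,
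$(d^{-1}\sum_ax_a^2)^2$, tends to one.

Weak convergence and convergence of the second moments imply that the quantile
functions converge in $L^2$. Choose $U$ so that $\rho_U$ commutes with $W_x$
and their eigenvalues are oppositely ordered. Then
\[
\tr W_x\rho_U=\frac{\tr W_x}{D}+\frac{\tr W_x(D\rho_U-I)}{D}
=\frac{1+o(1)}{d}-\na\big[\E G^2+o(1)\big]=\frac{1-\gamma+o(1)}{d},
\]
which is negative for large $N$. Since $\gamma>1$ is arbitrary and
Eq.~(\ref{eq:sep}) excludes entanglement for $\gamma\le1$, we conclude that
\begin{equation}
\boxed{\ \frac{T_{\rm NPT}}{T_*}\to1,\quad\frac{T_{\rm ent}}{T_*}\to1,
\qquad k_BT_*=2^{N/2}\,\frac h2\Big(\sum_i\nu_i^2\Big)^{1/2}.\ }
\label{eq:even}
\end{equation}
To leading order, the thermal state can be entangled as soon as it leaves the
Gurvits--Barnum ball.

\subsection{A short circuit with exponential gain}
The factor $2^w$ does not require a complicated transformation. Let $2w<N$,
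and pair each qubit $i$ of B with a distinct qubit $i'\ne1$ of A. Apply a
Hadamard gate to qubit 1, which lies in A, and then swap every pair under the
control of qubit 1. This is the CH circuit with controlled swaps in place of
the controlled--NOT gates. It has the one--clean--qubit form, whose partial
transposes were studied in Ref.~\cite{DFC}.

Let $p_x$ and $p'_x$ be the thermal populations of the paired registers in A
and B. We omit the unpaired qubits, which factor out. As a block matrix in
qubit 1, twice the partially transposed state has the diagonal blocks
$\sum p_xp'_y|xy\rangle\langle xy|$ and $\sum p'_xp_y|xy\rangle\langle xy|$.
Its off--diagonal block is $-\tanh\alpha_1\sum p_xp'_y|xx\rangle\langle yy|$.
The matrix is positive exactly when this last block, multiplied on either side
by the inverse square roots of the diagonal blocks, has norm at most one. That
product has rank one and norm
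$\tanh\alpha_1(\sum_xp_x/p'_x)^{1/2}(\sum_yp'_y/p_y)^{1/2}$. The output is
therefore NPT if and only if
\begin{equation}
2^w\tanh\alpha_1\prod_{i\in{\rm B}}\cosh(\alpha_i-\alpha_{i'})>1.
\label{eq:cswap}
\end{equation}

\section{Full separability and full distillability}
\label{sec:full}
A state is fully separable if it is a mixture of products of one--qubit states.
As in Refs.~\cite{YBC,OMYO}, it is fully distillable if it is distillable
across every bipartition.

\subsection{Full separability}
Every state within Hilbert--Schmidt distance $\sqrt{54/17}\;6^{-N/2}$ of $I/D$
is fully separable~\cite{HilBall}. Since
$\|\rho_U-I/D\|_2^2\le(e^{\na^2}-1)/D$, this covers all $\rho_U$ when
$\na^2\le3^{1-N}$. The radius is optimal up to a constant~\cite{HilClose}, but
that fact concerns states with other spectra. To entangle the thermal state we
need a witness with a large trace norm, rather than a large Hilbert--Schmidt
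norm. We obtain one by enlarging and randomizing the matrix products used in
Ref.~\cite{HilClose}.

Let $n=N-1$, and let $\chi$ be the least positive even integer with
$\chi+1\ge4n/3$. Then $\chi<4N/3$. On $\mathbb C^\chi$, take
$\Gamma_a=\sigma_a\otimes I_{\chi/2}$, a unit vector $|v\rangle$, and
independent Haar--random unitaries $V_0,\dots,V_n$. Define an operator on $n$
qubits by
\begin{equation}
K=\sum_{a_1,\dots,a_n=1}^3
\langle v|V_n\Gamma_{a_n}V_{n-1}\cdots V_1\Gamma_{a_1}V_0|v\rangle\,
\sigma_{a_1}\otimes\dots\otimes\sigma_{a_n}.
\label{eq:K}
\end{equation}
For a unit Bloch vector $(r_1,r_2,r_3)$, the matrix $\sum_ar_a\Gamma_a$ is
unitary. The expectation of $K$ in a pure product state is thus a matrix
element of a unitary, and has modulus at most one.

Let $\tau$ denote the normalized trace. The Appendix shows that
\begin{equation}
\E\,\tau|K|^2=\frac{3^n}{\chi},\qquad
\E\,\tau|K|^4=\frac{2}{\chi(\chi+1)}\Big(9+\frac{12}{\chi+1}\Big)^n
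\le\frac{2e\,9^n}{\chi^2}.
\label{eq:moments}
\end{equation}
By H\"older's inequality,
$\E\tau|K|\ge(\E\tau|K|^2)^{3/2}(\E\tau|K|^4)^{-1/2}$. We can therefore fix
$V_0,\dots,V_n$ so that
\[
\tau|K|\ge\Big(\frac{3^n}{2e\chi}\Big)^{1/2}\ge\frac{3^{N/2}}{\sqrt{8eN}}.
\]

Now let $W=K\otimes|0\rangle\langle1|+K^\dagger\otimes|1\rangle\langle0|$. The
expectation of $|0\rangle\langle1|$ has modulus at most $1/2$, so
$\tr W\rho\le1$ for every fully separable $\rho$. The eigenvalues of $W$ are
$\pm k_j$, where $k_1\ge\dots\ge k_{D/2}$ are the singular values of $K$.
Assign $e^{\pm s_j}/\mathcal Z$ to the eigenvector of $\pm k_j$. Chebyshev's
sum inequality gives
\[
\tr W\rho_U=\sum_{j\le D/2}k_j\frac{2\sinh s_j}{\mathcal Z}\ge q\,\tau|K|.
\]
For $N\ge11$ the number $x=7\sqrt N\,3^{-N/2}$ is below $0.06$. If $\na\ge x$,
then $q\ge x/1.48$ by Eq.~(\ref{eq:q}), and so
$\tr W\rho_U\ge7/(1.48\sqrt{8e})>1$. In summary, for $N\ge11$,
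\begin{align}
\na\le\sqrt3\;3^{-N/2}&\ \Rightarrow\ \text{every $\rho_U$ is fully separable},
\label{eq:fs}\\
\na\ge7\sqrt N\,3^{-N/2}&\ \Rightarrow\ \text{some $\rho_U$ is not fully separable}.
\label{eq:nfs}
\end{align}
In the range $7\sqrt N\,3^{-N/2}\le\na\le2^{-N/2}$, the thermal state can be
entangled although every $\rho_U$ is separable across every bipartition. No PPT
test detects entanglement in this exponentially wide range of temperatures.

\subsection{Full distillability}
If $N\bar\alpha\le\frac12\ln3$, then
$\Delta=\mathcal Z\rho_U/\cosh N\bar\alpha-I$ has norm
$\tanh N\bar\alpha\le1/2$. By Eq.~(\ref{eq:sepcrit}), each qubit is then
separable from the rest, as is known from Refs.~\cite{Johnston,Huber}. We show
that asymptotically this is the only obstruction.

For $i=2,\dots,N$, let $i^+$ be the cyclic successor of $i$ in $\{2,\dots,N\}$.
Let $C_i$ be the four--dimensional subspace in which qubits $1$ and $i$ are
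arbitrary, qubit $i^+$ is in $|1\rangle$, and all others are in $|0\rangle$.
Among the qubits $2,\dots,N$, a basis vector of $C_i$ has its ones at $\{i^+\}$
or at $\{i,i^+\}$. For $N\ge4$ these sets are all distinct, so the $C_i$ are
mutually orthogonal.

Take the Bell basis of qubits $1$ and $i$ in each $C_i$. Assign one of the
$N-1$ largest eigenvalues to one Bell vector, and three of the $3(N-1)$
smallest to the other three. Let $\ell=\lceil\log_23N\rceil$. The $\ell$
smallest polarizations sum to at most $\ell\bar\alpha$. Varying only their
signs shows that $s_j\ge(N-2\ell)\bar\alpha$ for $j\le3N$.

Suppose $(N-2\ell)\bar\alpha>\frac12\ln3$, and measure all qubits except $1$
and $i$ in the computational basis. With positive probability the outcome
selects $C_i$. The remaining pair is then Bell--diagonal, and one weight is
more than three times each of the others. That weight exceeds $1/2$, so the
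pair is distillable~\cite{BBPSSW}. This holds for every $i$, and every
bipartition separates qubit $1$ from some qubit $i$. We obtain
\begin{align}
N\bar\alpha\le\tfrac12\ln3&\ \Rightarrow\ \text{no $\rho_U$ is fully distillable},\\
(N-2\lceil\log_23N\rceil)\,\bar\alpha>\tfrac12\ln3
&\ \Rightarrow\ \text{some $\rho_U$ is fully distillable}.
\label{eq:fd}
\end{align}
The asymptotic threshold is $N\bar\alpha=\frac12\ln3\approx0.55$ for all
chemical shifts. The same threshold holds for entanglement in all bipartitions,
which closes the gap between $0.55$ and $0.88$ in Ref.~\cite{Huber}. The
distillation works even when the $N$ qubits belong to $N$ separate parties.

\section{Genuine multipartite entanglement}
\label{sec:gme}
A state is biseparable if it is a mixture of pure states, each of which is a
product across some bipartition. Otherwise it has GME.

\subsection{Necessary condition}
The idea is that a strong witness of GME must be spread over many dimensions,
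while few thermal eigenvalues are extreme. Put $b=3/4$, and assume
$\sqrt N\na\le b$ and $N\ge70$. Suppose that $\rho_U$ has GME. Then some
Hermitian $W$ is nonnegative on biseparable states and has $\tr W\rho_U<0$.
After adding a small multiple of $I$ and rescaling, we may assume that
$\tr W=1$ and that the partial trace of $W$ over any one qubit is positive
definite. Let $u=\|W\|_1$ and $\omega=|W|/u$.

Fix a qubit $i$ and write $W=\frac12(I\otimes W_0+\sum_a\sigma_a\otimes W_a)$,
where $\tr W_0=1$. Positivity on product vectors gives $-W_0\le W_a\le W_0$,
and hence $W_aW_0^{-1}W_a\le W_0$. It follows that
\[
\tr\big[W^2(I\otimes W_0^{-1})\big]
=\frac12\Big(\tr W_0+\sum_{a=1}^3\tr W_aW_0^{-1}W_a\Big)\le2.
\]
For $Y>0$, Jensen's inequality gives
$\tr\omega(\ln\omega-\ln Y)\le\ln\tr\omega^2Y^{-1}$. Because $W_0$ is a state,
the conditional von Neumann entropy of qubit $i$ given all the others satisfies
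\[
S(i|\text{rest})_\omega\ge-\tr\omega\big[\ln\omega-\ln(I\otimes W_0)\big]
\ge\ln\frac{u^2}{2}.
\]
By the chain rule and strong subadditivity, $S(\omega)\ge N\ln(u^2/2)$.

Write $\rho_U=e^J/\mathcal Z$, so that $\|J\|=N\bar\alpha\le b$, and define
$\mu\in[0,1]$ by $\tr\omega|J|=b\mu$. The Gibbs variational principle gives,
for $\lambda\ge0$,
\[
\lambda b\mu+S(\omega)\le\ln\tr e^{\lambda|J|}
\le(N+1)\ln2+\frac{\lambda^2b^2}{2N}.
\]
Taking $\lambda=N\mu/b$, we find $u\le2^{1+1/(2N)}e^{-\mu^2/4}$.

For $|x|\le b$ we have $|e^x-\cosh b|\le\cosh b-e^{-|x|}$. We apply this to the
positive and negative parts of $W$ separately, and use
$\tr\omega e^{-|J|}\ge e^{-b\mu}$. The result is
\[
\frac{\tr We^J}{\cosh b}\ge1-u\Big(1-\frac{e^{-b\mu}}{\cosh b}\Big)
\ge1-2^{1/(2N)}e^{f(\mu)},\qquad
f(\mu)=\ln2-\frac{\mu^2}{4}+\ln\Big(1-\frac{e^{-b\mu}}{\cosh b}\Big).
\]
Since $f''\le-1/2$, we have $f(\mu)\le f(1)+f'(1)^2$. Here
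$f(1)=\ln(2\tanh b)-1/4<-0.01$ and $|f'(1)|=|be^{-b}/\sinh b-1/2|<0.07$. Thus
$f<-0.005$, while $(\ln2)/(2N)<0.005$. This makes $\tr W\rho_U$ positive, a
contradiction. Therefore
\begin{equation}
N\ge70,\quad\sqrt N\na\le3/4\ \Rightarrow\ \text{every $\rho_U$ is biseparable}.
\label{eq:bisep}
\end{equation}

\subsection{Sufficient condition}
We combine a random subspace with a net, as in Ref.~\cite{HLW}. We draw the
subspace inside a Hamming ball, which is small enough to be filled with extreme
eigenvalues.

We use one fact about random projectors. On $\mathbb C^R$, let $P$ be a
Haar--random projector and $\Pi$ a fixed one. Suppose that their ranks divided
by $R$ tend to $x,y>0$ with $x+y<1$. Then $\|P\Pi\|$ converges in probability
to $\sqrt{x(1-y)}+\sqrt{y(1-x)}$~\cite{Collins}. This norm is a
$1$--Lipschitz function of the underlying unitary in the Hilbert--Schmidt
metric. By concentration on the unitary group~\cite{Meckes}, it exceeds its
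limit by any fixed amount with probability $e^{-\Omega(R)}$.

Let $Q$ project onto the bit strings of Hamming weight at most $N/9$, and let
$R$ be their number. Then $R\le e^{NS_{\rm b}(1/9)}$ and
$R=e^{NS_{\rm b}(1/9)-o(N)}$, where $S_{\rm b}(1/9)>0.348>\frac12\ln2$. Let
$R'$ count those strings in which a given bit is zero. The mean weight in the
ball is $N/9-O(1)$, so $R'/R\to8/9$.

Define $\phi\in(0,\pi/4)$ by $\sin2\phi=1/3$, so that $\cot\phi=3+2\sqrt2$. Let
$P\le Q$ be a Haar--random projector of rank $r=\lfloor R\sin^2\phi\rfloor$.
For a projector $\Pi\le Q$ of rank $R'$, the limit of $\|P\Pi\|$ is
$\sin\phi\sin2\phi+\cos\phi\cos2\phi=\cos\phi$. Fix $c\in(\cos^2\phi,1)$.

For each bipartition, take a $2^{-N}$--net of unit vectors of the smaller party
B. The nets can be chosen to have $\exp[O(N2^{N/2})]=e^{o(R)}$ points in total.
Fix a net point $|v\rangle$. The vectors $Q(|\xi\rangle\otimes|v\rangle)$ span
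a space of dimension at most $R'$, because only strings of party A with weight
at most $N/9$ contribute. This space lies in the range of some $\Pi\le Q$ of
rank $R'$, chosen independently of $P$. By the union bound, for large $N$ there
is one $P$ with $\|P\Pi\|^2\le c$ for all these $\Pi$.

Let $W=cQ-P$. If $|\psi\rangle$ is a product vector whose factor in B is a net
point, then $\|P\psi\|^2=\|P\Pi Q\psi\|^2\le c\|Q\psi\|^2$, that is,
$\langle\psi|W|\psi\rangle\ge0$. Since $\|W\|\le1$, approximation by the nets
gives $\tr W\rho\ge-2/D$ for every biseparable $\rho$.

Assign the $r$ largest eigenvalues of $\rho_{\rm th}$ to the range of $P$ and
the $R-r$ smallest to the range of $Q-P$. Then $\tr P\rho_U\ge r/D$, and
\begin{equation}
\tr W\rho_U\le-\Big[1-c-c\,\frac{R-r}{r}\,e^{-2s_R}\Big]\tr P\rho_U.
\label{eq:gmew}
\end{equation}
Suppose $N\bar\alpha\ge4.54$. Equations (\ref{eq:Mbounds}) and (\ref{eq:lower})
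with $p=1/9$ give $s_R\ge\frac79N\bar\alpha[1-O(N^{-1/2})]>3.53$ for large $N$,
whereas $2\ln\cot\phi<3.526$. Also $(R-r)/r\to\cot^2\phi$, and
$c/(1-c)\to\cot^2\phi$ as $c\to\cos^2\phi$. For $c$ close enough to
$\cos^2\phi$, the bracket in Eq.~(\ref{eq:gmew}) therefore stays above a
positive constant. As $r\to\infty$, we get $\tr W\rho_U<-2/D$. Hence there is
an absolute $N_0$ such that
\begin{equation}
N\ge N_0,\quad N\bar\alpha\ge4.54\ \Rightarrow\ \text{some $\rho_U$ has GME}.
\label{eq:gme}
\end{equation}

For equal polarizations and large $N$, the threshold value of $N\alpha$ for GME
thus lies in $[0.75,4.54]$. Reference~\cite{Huber} placed it between about
$0.55$ and $\ln N$. The critical temperature for GME is therefore of order $N$,
and by Eq.~(\ref{eq:fd}) it is strictly lower than that for full
distillability.

\section{Boundary between separability and nonseparability}
\label{sec:bd}
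Reference~\cite{OMYO} found, for its two circuits and a model of small random
shifts, that the mean polarization essentially fixes the boundary. Our results
show how far this extends to optimal transformations.

For $w=o(N)$, Eq.~(\ref{eq:Mbounds}) gives $M_w/(N\bar\alpha)\to1$. Only the
mean matters, however large the shifts are, and the condition
$N\bar\alpha\le\theta$ of Ref.~\cite{Kondra} is asymptotically sharp. For
larger parties that condition need not be sharp. With equal polarizations and
$N-2w\to\infty$, the boundary is
\begin{equation}
N\alpha\sim\frac{\artanh2^{-w}}{1-2p},\qquad NS_{\rm b}(p)=(2w-1)\ln2.
\end{equation}
At fixed $\bar\alpha$, the convexity of $\ln\cosh$ shows that equal
polarizations minimize $M_w$, so shifts can only raise $T_w$. For equal
parties, Eq.~(\ref{eq:even}) replaces the mean by the root mean square. In the
model of Ref.~\cite{OMYO}, with relative shifts uniform in $[-\delta,\delta]$,
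the critical temperature then rises by the limiting factor
$\sqrt{1+\delta^2/3}$.

We finally take $\alpha_i=\alpha=4\times10^{-5}$, the value for protons used in
Ref.~\cite{YBC}. For $N\le24$ we have $2^N\na^2<0.65$, so Eq.~(\ref{eq:sep})
excludes entanglement across any bipartition. Now let $N=25$ and $w=12$, so
that $n_\pm=2^{23}\pm2^{11}$. The number of $s_j\ge5\alpha$ is
\[
2^{24}-\binom{25}{13}-\binom{25}{14}=7\,119\,516,
\]
and their sum is $25\binom{24}{14}\alpha=49\,031\,400\,\alpha$. The next
$\binom{25}{14}=4\,457\,400$ values equal $3\alpha$. Hence
\[
\sum_{j\le n_-}s_j+\sum_{j\le n_+}s_j=105\,677\,352\,\alpha>4227.
\]
All these $s_j$ lie in $[0,10^{-3}]$, where $e^x\ge1+x$ and
$e^{-x}\le1-0.999x$. The left side of Eq.~(\ref{eq:nptcrit}) thus exceeds the
right side by at least $0.999\times4227-4096>0$.

The least number of such spins that can be entangled across a bipartition is
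therefore exactly $25$. By Eq.~(\ref{eq:cswap}), $31$ spins suffice with one
Hadamard gate and $15$ controlled swaps. In comparison, the protocol of
Ref.~\cite{Huber} needs about $(\ln3)/(2\alpha)\approx13\,700$ spins. Since
$16\alpha^2<3^{-15}$ and $\alpha>7\times3^{-11}$, the bounds of
Sec.~\ref{sec:full} show that full separability can first be broken at some $N$
with $17\le N\le22$.

\section{Summary}
\label{sec:sum}
We have determined the highest temperature at which a unitary transformation
can entangle thermal spins across a given bipartition. The result holds up to
an absolute factor for all sizes and chemical shifts. It is asymptotically
exact when $N-2w\to\infty$, and when $N=2w$ with no dominant spin. In these two
regimes the PPT criterion gives the true boundary to leading order. We have
also found the asymptotic threshold for full distillability, the exponential
rate of the threshold for full separability, and the linear growth of the
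critical temperature for GME.

Three gaps remain. They are the constant for bounded nonzero $N-2w$, the factor
of order $\sqrt N$ between Eqs.~(\ref{eq:fs}) and (\ref{eq:nfs}), and the
constant for GME. Our results concern the existence of entanglement, whose
amount may be very small. Apart from the circuit leading to
Eq.~(\ref{eq:cswap}), we have not bounded the number of gates needed.

\appendix
\section{Moments of the random witness}
We prove Eq.~(\ref{eq:moments}). Each of the $3^n$ coefficients in
Eq.~(\ref{eq:K}) is a matrix element of a Haar unitary and has mean square
modulus $1/\chi$. The Pauli products are orthonormal for $\tau$, which gives
the second moment.

For the fourth moment, put
\[
\kappa_{aba'b'}=\tau(\sigma_a\sigma_b\sigma_{a'}\sigma_{b'})
=\delta_{ab}\delta_{a'b'}-\delta_{aa'}\delta_{bb'}+\delta_{ab'}\delta_{a'b},
\]
and define two maps on operators on $\mathbb C^\chi\otimes\mathbb C^\chi$:
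\[
\mathcal T(Y)=\sum_{a,b,a',b'}\kappa_{aba'b'}
(\Gamma_a\otimes\Gamma_{a'})Y(\Gamma_b\otimes\Gamma_{b'}),\qquad
\mathcal V(Y)=\E\,(V\otimes V)Y(V\otimes V)^\dagger.
\]
Expanding $\tau(KK^\dagger KK^\dagger)$ and using independence, we obtain
\[
\E\,\tau|K|^4=\langle vv|\,(\mathcal V\mathcal T)^n\mathcal V
\big(|vv\rangle\langle vv|\big)\,|vv\rangle.
\]
The coefficient $\kappa$ is symmetric under $a\leftrightarrow a'$ and under
$b\leftrightarrow b'$. Hence $\mathcal T$ preserves the operators supported on
the symmetric subspace. For such operators Schur's lemma gives
$\mathcal V(Y)=(\tr Y)\pi$, where $\pi=(I+F)/[\chi(\chi+1)]$ and $F$ is the
swap. The fourth moment is therefore
$\langle vv|\pi|vv\rangle\,[\tr\mathcal T(\pi)]^n$, and
$\langle vv|\pi|vv\rangle=2/[\chi(\chi+1)]$. Finally,
\[
\chi(\chi+1)\tr\mathcal T(\pi)=\sum\kappa_{aba'b'}
\big[\tr(\Gamma_b\Gamma_a)\tr(\Gamma_{b'}\Gamma_{a'})
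+\tr(\Gamma_b\Gamma_a\Gamma_{b'}\Gamma_{a'})\big]=9\chi^2+21\chi,
\]
because $\sum_{a,a'}\kappa_{aaa'a'}=9$ and $\sum\kappa_{aba'b'}^2=21$. Thus
$\tr\mathcal T(\pi)=9+12/(\chi+1)$. The inequality in Eq.~(\ref{eq:moments})
follows from $\chi+1\ge4n/3$ and $(1+1/n)^n\le e$.

\end{document}
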